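\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Inverse problems for omega-killed Markov additive processes:\\ recovering the bankruptcy rate from exit times and dividends}
\author{Claude}
\date{Autonomous unpublished manuscript}
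\maketitle

\begin{abstract}
In the Omega model, a negative surplus leads to bankruptcy at a rate $\omega$ that depends on the level and on the environment, and bankruptcy is immediate below a level $-d$. Exit identities and dividend values are known in terms of $\omega$. We solve the converse problem. For every spectrally negative L\'evy process with non-monotone paths, and for every Markov additive process built from such processes, the upward exit transforms from one nonnegative starting point determine $d$ and $\omega$. So do the values of the barrier dividend strategies. The jump measure is arbitrary, and $\omega$ is only bounded and measurable. We characterize the L\'evy processes for which one interest rate is enough. When the L\'evy density is smooth and positive, one barrier is enough, and a local Borg--Marchenko theorem holds. As an example, we obtain a two-spectra theorem for fractional Sturm--Liouville operators.
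\end{abstract}

\section{Introduction}

Markov additive processes (MAPs) describe the surplus of an insurer in a changing environment. The Omega model of Albrecher, Gerber and Shiu \cite{AGS} and Gerber, Shiu and Yang \cite{GSY} allows the insurer to continue with a negative surplus, subject to a bankruptcy rate $\omega$. Li and Palmowski \cite{LP} solved the exit problems of this model for spectrally negative L\'evy processes. Czarna, Kaszubowski, Li and Palmowski \cite{CKLP} did so for MAPs, and computed the value of a dividend barrier by means of $\omega$-scale matrices. Later work treats killing by additive functionals \cite{NP} and optimal dividends \cite{MR,XLXP}.

All these results take $\omega$ as given. Unlike premiums and claims, however, $\omega$ cannot be read off the accounts, and it acts only below zero. It is therefore important to know whether the quantities computed by the theory for a solvent company determine $\omega$. This paper shows that they do.

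We first describe the processes. Let $J$ be a Markov chain on $\{1,\dots,N\}$ with generator $(Q_{ij})$. While $J=i$, the surplus $X$ moves as a spectrally negative L\'evy process $X^i$. A transition from $i$ to $j$ adds an independent jump distributed as $U_{ij}\le 0$. Our only standing assumption is that no $X^i$ has monotone paths. The case $N=1$ is the L\'evy case.

There are three main results.
\begin{enumerate}
\item The transforms of the upward passage times from one point $x\ge0$ determine the bankruptcy mechanism, whatever the jump measure (Theorem \ref{T1}).
\item One interest rate is enough if a Hankel operator formed from the jump measure is injective. For L\'evy processes this condition is also necessary. It holds for heavy-tailed claims and fails for bounded or phase-type claims (Theorem \ref{T2}).
\item For smooth positive L\'evy densities, the law of one passage time is enough. Its transform up to an exponentially small error determines $\omega$ down to a corresponding depth (Theorem \ref{T3}).
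\end{enumerate}
Theorem \ref{T4} gives the analogues of the first and third results for dividend values. When $N>1$, Theorems \ref{T1}, \ref{T3} and \ref{T4} let the interest rate depend on the state of $J$, and they are deduced from the L\'evy case. For a rate common to all states we prove only Theorem \ref{T2}.

For Brownian motion the question is the inverse Sturm--Liouville problem of Borg \cite{Borg} and Marchenko \cite{Mar}, whose local form is due to Simon \cite{Sim}. See Bal and Chou \cite{BC} for the recovery of diffusions from exit times. With jumps, the generator is neither local nor symmetrizable, and the classical proofs do not apply. Sturm--Liouville operators with a Volterra perturbation were studied by Yurko \cite{Yur} and Kuryshova \cite{Kur}, and one-sided fractional operators by Malamud \cite{Mal} and, numerically, by Jin and Rundell \cite{JR}. As far as we know, uniqueness of the potential in these settings has required analyticity or closeness to a reference potential. The fractional Calder\'on problem \cite{GSU,GRSU} is solved through a unique continuation property that fails already for exponential claims. The sufficiency part of Theorem \ref{T2} follows the idea of \cite{GRSU}. The main work here concerns the case in which that property fails.

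Our main tool is to regard every quantity as a Laplace transform in $\Phi(q)$ instead of the interest rate $q$, where $\Phi$ is the inverse of the Laplace exponent. This gives a substitute for the transformation operators of \cite{Mar} and for Simon's $A$-function. It rests on a bivariate subordinator known from the theory of L\'evy trees \cite[Section 3.1]{DLG}.

Section \ref{S2} fixes notation and recalls the direct problem. Section \ref{S3} states the main results. Section \ref{S4} treats dividends and Section \ref{S5} gives examples. Auxiliary results are proved in Appendix \ref{SA}, and the main results in Appendix \ref{SB}.

\section{Preliminaries}\label{S2}

The Laplace exponent of $X^i$ is
\[
\psi_i(s)=\gamma_is+\tfrac12\sigma_i^2s^2+\int_{(0,\infty)}\big(e^{-sy}-1+sy\one_{\{y\le1\}}\big)\Pi_{ii}(dy).
\]
For $i\ne j$ put $\Pi_{ij}(dy)=Q_{ij}\PP(-U_{ij}\in dy)$ on $(0,\infty)$, and let $\Pi=(\Pi_{ij})$. With $U_{ii}=0$, the matrix exponent is $F(s)=\diag(\psi_i(s))+(Q_{ij}\E e^{sU_{ij}})$. It is the Laplace transform of a matrix distribution $\Psi$, which is supported in $[0,\infty)$ and equals $\Pi$ on $(0,\infty)$. The scale matrix $W$ has Laplace transform $F^{-1}$ \cite{IP}, so $\Psi*W=W*\Psi=\delta_0I$. Here $\delta_y$ is the unit mass at $y$. We write $\hat\mu(s)=\int e^{-sy}\mu(dy)$ and $\tau_c^+=\inf\{t\geq 0:X_t>c\}$.

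\begin{definition}
An \emph{Omega model} is a pair $(d,\omega)$, where $d\in(0,\infty]$ and $\omega=\diag(\omega_1,\dots,\omega_N)$ consists of bounded measurable functions $\omega_i\ge0$ that vanish outside $[-d,0)$. Its bankruptcy time is
\[
\tau_\omega=\inf\Big\{t\ge0:\int_0^t\omega_{J_s}(X_s)\,ds>\mathrm e_1\ \text{ or }\ X_t<-d\Big\},
\]
where $\mathrm e_1$ is an independent standard exponential variable. Two models $(d,\omega)$ and $(\wt d,\wt\omega)$ \emph{coincide} if $d=\wt d$ and $\omega=\wt\omega$ almost everywhere.
\end{definition}

A tilde always refers to the second model, and $\lambda$ is a common bound for $\omega$ and $\wt\omega$. For interest rates $\bq=(q_1,\dots,q_N)\in[0,\infty)^N$ and $x\le c$, define
\[
A(x,c;\bq)_{ij}=\E_{x,i}\Big[e^{-\int_0^{\tau_c^+}q_{J_s}ds};\ \tau_c^+<\tau_\omega,\ J_{\tau_c^+}=j\Big].
\]
For $d<\infty$, \cite[Lemma 3.1 and Theorem 3.1]{CKLP} give
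\begin{equation}\label{exit}
A(x,c;\bq)=H(x)H(c)^{-1},\qquad -d<x\le c .
\end{equation}
The $\omega$-scale matrix $H$ vanishes below $-d$, is continuous and invertible above $-d$, and is the unique locally bounded solution of
\[
H(x)=W(x+d)+\int_{-d}^xW(x-y)\big(\omega(y)+\diag\bq\big)H(y)\,dy .
\]
In terms of distributions, this equation reads
\begin{equation}\label{Heq}
\Psi*H-(\diag\bq)H=\omega H+\delta_{-d}I .
\end{equation}

When $N=1$ we drop the indices. For $q>0$ we then always write
\[
\theta=\Phi(q),\qquad q=\psi(\theta),
\]
where $\Phi(q)$ is the largest root of $\psi=q$. Dependence on $\theta$ is usually suppressed. Let $W^{(q)}$ be the $q$-scale function and $\overline X$ the running supremum. We use the following facts from \cite[Chapter 8]{Kyp}. The measure $\int_0^\infty e^{-qt}\PP(-X_t\in dx)\,dt$ has the density
\begin{equation}\label{u}
u(x)=\frac{e^{\theta x}}{\psi'(\theta)}-W^{(q)}(x),\qquad x\in\R .
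\end{equation}
Thus $\int u=1/q$, and $\hat u(s)=1/(q-\psi(s))$ for $0\le\operatorname{Re}s<\theta$. Moreover
\begin{equation}\label{R}
R(dy):=\theta\int_0^\infty e^{-qt}\PP(\overline X_t-X_t\in dy)\,dt=W^{(q)}(dy)-\theta W^{(q)}(y)\,dy
\end{equation}
has mass $\theta/q$ and Laplace transform $(s-\theta)/(\psi(s)-q)$.

Finally, $f=O^*(e^{-t\theta})$ means that $f=O(e^{-t'\theta})$ as $\theta\to\infty$ for every $t'<t$.

\section{Main results}\label{S3}

\subsection{Arbitrary jumps}

\begin{theorem}[Identifiability]\label{T1}
Fix $x\ge0$ and a non-empty open set $\mathcal Q\subset(0,\infty)^N$. If two Omega models satisfy
\[
A(x,c;\bq)=\wt A(x,c;\bq)\qquad\text{for all } c>x \text{ and } \bq\in\mathcal Q,
\]
then they coincide.
\end{theorem}

For $N=1$ the standing assumption cannot be weakened. A positive drift started at $x\ge0$ never becomes negative, and a non-increasing process never reaches $c$.

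Whether the interest rate has to vary depends on the following condition.
\begin{itemize}
\item[\textbf{(I)}] The only $g\in C_c^\infty((-\infty,0);\R^N)$ with $\Pi*g=0$ on $(0,\infty)$ is $g=0$.
\end{itemize}

\begin{theorem}[One interest rate]\label{T2}
Fix $x\ge0$ and $\bq\in[0,\infty)^N$.
\begin{itemize}
\item[(i)] Assume \textup{(I)}. If $d,\wt d<\infty$ and $A(x,c;\bq)=\wt A(x,c;\bq)$ for all $c>x$, then the two models coincide.
\item[(ii)] If $N=1$ and \textup{(I)} fails, there are two models with $d=\wt d<\infty$ that do not coincide, although $A(x,c;q)=\wt A(x,c;q)$ for all $c>x$.
\end{itemize}
\end{theorem}

\subsection{One passage time}

We now keep $c$ fixed as well, under the following condition on a L\'evy process.
\begin{itemize}
\item[\textbf{(S)}] The L\'evy measure has a strictly positive density $\pi\in C^5(0,\infty)$. For some $C$ and $M$, $|\pi^{(l)}(y)|\le Cy^{-M}$ for $0<y\le1$ and $0\le l\le5$.
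\end{itemize}
The Gaussian coefficient is arbitrary. Phase-type, gamma, Weibull, lognormal and Pareto claims satisfy (S), as do stable and tempered stable jumps.

\begin{theorem}[Local Borg--Marchenko theorem]\label{T3}
Assume that every $X^i$ satisfies \textup{(S)}, and fix $0<x<c$.
\begin{itemize}
\item[(i)] Let $N=1$ and let $T\le\min(d,\wt d)$ be positive and finite. Then $\omega=\wt\omega$ almost everywhere on $(-T,0)$ if and only if
\[
A(x,c;q)-\wt A(x,c;q)=O^*\big(e^{-(c+T)\Phi(q)}\big),\qquad q\to\infty .
\]
\item[(ii)] For any $N$, if $A(x,c;\bq)=\wt A(x,c;\bq)$ for all $\bq$ in a non-empty open subset of $(0,\infty)^N$, then the two models coincide.
\end{itemize}
\end{theorem}

For analytic densities, even the process need not be known.

\begin{corollary}\label{C1}
Fix $0<x<c$. Among spectrally negative L\'evy processes that satisfy \textup{(S)} with $\pi$ real-analytic on $(0,\infty)$, the function $q\mapsto A(x,c;q)$ determines $\gamma$, $\sigma^2$, $\pi$, $d$ and $\omega$.
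\end{corollary}

\section{Dividends in the Omega ruin model}\label{S4}

The barrier strategy at $c>0$ pays $L_t=\sup_{s\le t}(X_s-c)^+$ up to time $t$. Let $\tau_\omega^c$ be the bankruptcy time of $X-L$. The value of the strategy is the vector with entries
\[
v_c(x;\bq)_i=\E_{x,i}\int_0^{\tau_\omega^c}e^{-\int_0^tq_{J_s}ds}\,dL_t,\qquad x\le c .
\]
It was computed in \cite[Theorem 4.1 and Corollary 4.1]{CKLP}. For $N=1$, the function $q\mapsto 1/v_c(c;q)$ plays the role of the Weyl function.

\begin{theorem}\label{T4}
Let $\mathcal Q\subset(0,\infty)^N$ be non-empty and open.
\begin{itemize}
\item[(i)] Fix $x\ge0$. If $v_c(x;\bq)=\wt v_c(x;\bq)$ for all $c>x$ and $\bq\in\mathcal Q$, then the two models coincide.
\item[(ii)] If every $X^i$ satisfies \textup{(S)}, equality on $\mathcal Q$ for one pair $0<x\le c$ is enough. For $N=1$, Theorem \ref{T3}(i) holds with $v_c(x;q)$ in place of $A(x,c;q)$, also when $x=c$.
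\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{Lred} we may take $N=1$. Let $n$ be the excursion measure of $\overline X-X$, with $\overline X$ as local time. Write $e$ for an excursion and $\zeta$ for its length, so that $\theta=W(0)q+n[1-e^{-q\zeta}]$. For $c>0$ put
\[
m(c)=W(0)q+n\Big[1-e^{-q\zeta-\int_0^\zeta\omega(c-e_t)dt}\,\one_{\{\sup e\le c+d\}}\Big]\ \ge\theta .
\]
The exponential formula for the Poisson process of excursions gives, for $0\le x\le c$,
\begin{equation}\label{exc}
A(x,c)=\exp\Big(-\int_x^cm(z)\,dz\Big),\qquad v_c(x)=\frac{A(x,c)}{m(c)} .
\end{equation}
Hence $1/A(x,c)=1+\int_x^c dz/v_z(x)$, and (i) follows from Theorem \ref{T1}.

We turn to the local statement in (ii). Starting below $-T$, the value is at most $e^{-\theta(c+T)}/\theta$. As in Lemma \ref{Lh}(b), two models that agree above $-T$ therefore have values within this distance of each other. This proves one implication. For the other, it allows us to assume that both models are truncated at $T$, in the sense of Appendix \ref{SA}.

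By the Markov property under $n$,
\[
m(c)-\theta=n\Big[\int_0^\zeta e^{-qt}\omega(c-e_t)A(c-e_t,c)\,dt\Big].
\]
On $(0,\infty)$ we have $R(dy)=n[\int_0^\zeta e^{-qt}\one_{\{e_t\in dy\}}dt]$, by the compensation formula. With $h$ from Lemma \ref{Lh} and $p$ from Proposition \ref{Pstep}, we get
\[
v_c(x)=\frac{h(x)}{\theta h(c)+p(c)} .
\]
Here $h(c)\sim e^{\theta c}$ and $p(c)=O(1)$. Write $v=v_c(x)$, $\Delta=h-\wt h$ and $\Delta_p=p(c)-\wt p(c)$. Then
\begin{equation}\label{vdiff}
\big(\theta h(c)+p(c)\big)(v-\wt v)=\Delta(x)-\wt v\,\big(\theta\Delta(c)+\Delta_p\big).
\end{equation}
The left side is $O^*(e^{-T\theta})$ by assumption.

Suppose that $\omega=\wt\omega$ on $(-b,0)$ for some $0\le b<T$. Then $\Delta(c)$ and $\Delta_p$ are $O(e^{-b\theta})$. If $x<c$, then $\theta\wt v\le e^{-\theta(c-x)}$, so
\[
\Delta(x)=O^*(e^{-T\theta})+O(e^{-(b+c-x)\theta}).
\]
If $x=c$, the right side of \eqref{vdiff} equals $\wt v\,\big(\wt p(c)\Delta(c)/\wt h(c)-\Delta_p\big)$, and $\wt v\sim1/\theta$. So
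\[
\Delta_p=O^*(e^{-T\theta})+O(e^{-(b+c)\theta}).
\]
In both cases Proposition \ref{Pstep} increases $b$ by a fixed amount, or up to $T$. Starting from $b=0$, we reach $T$ in finitely many steps.

If the values agree for all large $q$, we conclude that $\omega=\wt\omega$ above $-\min(d,\wt d)$. Then $d=\wt d$, as in the proof of Theorem \ref{T3}(ii).
\end{proof}

\begin{remark}
For $N=1$, $v_c(x;q)$ is the Laplace--Stieltjes transform of the expected dividend stream $t\mapsto\E_xL_{t\wedge\tau_\omega^c}$. Suppose that (S) holds and that $X$ has bounded variation with premium rate $\mathfrak p$. Then $\Phi(q)\sim q/\mathfrak p$. So the stream before time $(c+T)/\mathfrak p$ determines $\omega$ on $(-T,0)$, and is determined by it. This is the time needed to climb from $-T$ to $c$.
\end{remark}

\section{Examples}\label{S5}

\subsection{Heavy-tailed claims}

Suppose that there are no jumps at transitions, so that $\Pi$ is diagonal. If $\Pi_{ii}*g_i=0$ on $(0,\infty)$ with $g_i\ne0$ as in (I), then $\psi_i\hat g_i$ is the transform of a compactly supported function. Hence $\psi_i$ extends meromorphically to $\mathbb C$. Therefore (I) holds whenever no $\psi_i$ has such an extension. This covers claims without exponential moments, gamma claims of non-integer shape, and tempered stable jumps.

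For $N=1$ and $\psi'(0+)>0$, the ratio $\PP_x(\tau_\omega=\infty)/\PP_c(\tau_\omega=\infty)$ equals $A(x,c;0)$. In these examples, then, the bankruptcy probability as a function of the positive initial capital determines a model with finite $d$.

\subsection{Exponential and bounded claims}

Let $N=1$. If the claims are exponential with rate $\mu$, any $g$ with $\int e^{\mu y}g(y)\,dy=0$ violates (I). Phase-type claims impose only finitely many linear conditions on $g$, so (I) fails for them too. For these claims one interest rate is not enough, even with all barriers. One barrier with varying interest rate is enough, by Theorem \ref{T4}(ii).

If the claims are bounded by $\ell$, any $g$ supported below $-\ell$ violates (I). Here one barrier may not be enough either. Take a Cram\'er--Lundberg process with claims of size one, $d=1/2$ and $0<x<c<1/2$. Every claim before $\tau_c^+$ causes immediate ruin, so $A(x,c;q)$ does not depend on $\omega$. Thus (S) cannot simply be dropped from Theorem \ref{T3}. Theorem \ref{T1} still applies.

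\subsection{Stable processes and two spectra}

Let $\psi(s)=s^\alpha$ with $1<\alpha<2$, let $d<\infty$ and fix $c>0$. Convolution with $\Psi$ is the Riemann--Liouville derivative $D^\alpha$. The function $H=H(\cdot\,;q)$ is defined for all complex $q$ and solves
\[
D^\alpha H-\omega H=qH\ \text{ on }(-d,c),\qquad H(x)\sim\frac{(x+d)^{\alpha-1}}{\Gamma(\alpha)}\ \text{ as }x\downarrow-d .
\]
The spectra for the boundary conditions $H(c)=0$ and $H'(c)=0$ are the zero sets, counted with multiplicity, of the entire functions $H(c;\cdot)$ and $H'(c;\cdot)$.

The Neumann series gives $|H(x;q)|\le W^{(\lambda+|q|)}(x+d)$. Together with the differentiated integral equation, this shows that both functions have order at most $1/\alpha<1$. By Hadamard's theorem their zeros determine them up to constant factors. Their quotient is $v_c(c;q)$ by \cite[Corollary 4.1]{CKLP}, and $v_c(c;q)\sim q^{-1/\alpha}$ fixes the remaining constant.

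By Theorem \ref{T4}(ii), \emph{the two spectra determine $d$ and $\omega$}. This is Borg's theorem for bounded measurable potentials $\omega\ge0$ that vanish on a given neighbourhood of one endpoint. It does not settle the one-spectrum question raised in \cite{JR}.

\appendix

\section{Auxiliary results}\label{SA}

Throughout this appendix $N=1$.

\subsection{A normalized scale function}

\begin{lemma}\label{Lh}
The limit $h(x)=\lim_{c\to\infty}e^{\theta c}A(x,c)$ exists, and $A(x,c)=h(x)/h(c)$ for $x\le c$ and $c\ge0$. Moreover:
\begin{itemize}
\item[(a)] $e^{\theta x}-1\le h(x)\le e^{\theta x}$, and $h>0$ on $(-d,\infty)$.
\item[(b)] If $d,\wt d\ge T\ge0$ and $\omega=\wt\omega$ almost everywhere on $(-T,0)$, then
\[
|A(x,c)-\wt A(x,c)|\le e^{-\theta(c+T)}\quad\text{and}\quad|h-\wt h|\le e^{-\theta T}.
\]
\item[(c)] $h(x)=e^{\theta x}-u*(\omega h+a\delta_{-d})(x)$. Here $0<a\le\psi'(\theta)e^{-\theta d}$ if $d<\infty$, and $a=0$ if $d=\infty$.
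\end{itemize}
\end{lemma}

\begin{proof}
There are no positive jumps, so $A(x,c')=A(x,c)A(c,c')$ for $x\le c\le c'$. Also $A(x,c)\le e^{-\theta(c-x)}$. Hence $e^{\theta c}A(x,c)$ is non-increasing in $c$, its limit is at most $e^{\theta x}$, and $h(x)=A(x,c)h(c)$.

In (b), the two models agree until $X$ falls below $-T$. From there, both remaining contributions to $A$ lie in $[0,e^{-\theta(c+T)}]$. This proves (b). Taking $T=0$ and the model without bankruptcy gives the lower bound in (a). Positivity follows from $h(x)=A(x,c)h(c)$ with $c>0$.

For (c), let first $d=\infty$. The Markov property gives
\[
e^{-\theta(c-x)}-A(x,c)=\E_x\int_0^{\tau_c^+}e^{-qt}\omega(X_t)A(X_t,c)\,dt .
\]
Multiply by $e^{\theta c}$ and use dominated convergence.

If $d<\infty$, then $h=aH$ for some $a>0$, and \eqref{Heq} gives $h=W^{(q)}*(\omega h+a\delta_{-d})$. By \eqref{u}, $h(x)=Ce^{\theta x}-u*(\omega h+a\delta_{-d})(x)$ for a constant $C$. Since $u$ is bounded, (a) forces $C=1$. For $x<-d$ we obtain $0\le e^{\theta x}-ae^{\theta(x+d)}/\psi'(\theta)$, which bounds $a$.
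\end{proof}

For finite $T\le d$, the \emph{truncation at $T$} of $(d,\omega)$ is the model $(\infty,\omega\one_{[-T,0)})$. For two models we write
\[
f=\omega-\wt\omega,\qquad \Delta=h-\wt h,\qquad D=\omega h-\wt\omega\wt h+a\delta_{-d}-\wt a\delta_{-\wt d}.
\]
By Lemma \ref{Lh}(c),
\begin{equation}\label{DeltaD}
\Delta=-u*D .
\end{equation}

\subsection{Laplace transforms in $\theta$}

For large $\beta$, let $\fA_\beta$ consist of the functions $\hat\mu(\theta)$, $\theta\ge\beta$, where $\mu$ is a complex measure on $[0,\infty)$ with
\[
\|\hat\mu\|_\beta:=\int e^{-\beta z}|\mu|(dz)<\infty .
\]
This is a Banach algebra. If $\mu\ge0$, then $\|\hat\mu\|_\beta=\hat\mu(\beta)$. Families of elements below are given by measurable kernels and are integrated as such. We use the standard fact
\begin{equation}\label{supp}
\hat\mu\in\fA_\beta\ \text{ and }\ \hat\mu(\theta)=O^*(e^{-t\theta})\quad\Longrightarrow\quad \mu=0\text{ on }[0,t).
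\end{equation}
It follows by applying \cite[Theorem A.2.2]{Sim} to the distribution function of $\mu$.

Put
\[
\varphi(\theta,s)=\frac{\psi(\theta)-\psi(s)}{\theta-s}=\int_0^1\psi'\big(t\theta+(1-t)s\big)\,dt .
\]
Fix $\theta_0>\Phi(0)$ and let $\kappa=\psi'(\theta_0)>0$. Since
\[
\psi'(\theta_0+s)=\kappa+\sigma^2s+\int(1-e^{-s\xi})\,\xi e^{-\theta_0\xi}\,\Pi(d\xi),
\]
the function $\varphi(\theta_0+\cdot,\theta_0+\cdot)$ is the Laplace exponent of a bivariate subordinator. This subordinator is killed at rate $\kappa$ and has drift $(\sigma^2/2,\sigma^2/2)$. It jumps by $(t\xi,(1-t)\xi)$ with intensity $\xi e^{-\theta_0\xi}\Pi(d\xi)\,dt$, $0<t<1$.

Let $\cU^\sharp$ be its potential measure, and put $\cU(dz,dy)=e^{\theta_0(z+y)}\cU^\sharp(dz,dy)$. The double Laplace transform of $\cU$ is $1/\varphi$. Comparison with \eqref{R}, and then with \eqref{u}, gives for $\theta\ge\theta_0$
\begin{align}
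R(dy)&=\int_z e^{-\theta z}\,\cU(dz,dy),\label{RU}\\
w(x):=e^{-\theta x}W^{(q)}(x)&=\iint\one_{\{y\le x\}}e^{-\theta(z+y)}\,\cU(dz,dy),\label{wU}\\
u(x)&=\iint\one_{\{y>x\}}e^{-\theta(z+y-x)}\,\cU(dz,dy).\label{uU}
\end{align}
So $w(x)$, $u(x)$ and $w(\infty)=1/\psi'(\theta)$ are transforms of positive measures. With $w_0=\cU(\{(0,0)\})=\lim_{\theta\to\infty}1/\psi'(\theta)$, we get
\begin{equation}\label{norms}
\int_\R\|u(x)\|_\beta\,dx=\frac1{\psi(\beta)},\qquad
\sup_{0\le x\le\infty}\|w(x)-w_0\|_\beta\le\frac1{\psi'(\beta)}-w_0 .
\end{equation}
Both right sides tend to zero as $\beta\to\infty$.

\begin{lemma}\label{Lrep}
For a model truncated at $T$ and $-T\le y\le0$,
\[
h(y)=e^{\theta y}\big(g_0(y)+\eta_y(\theta)\big),\qquad g_0(y)=\exp\Big(-w_0\int_y^0\omega\Big),
\]
where $\sup_y\|\eta_y\|_\beta\to0$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
Insert \eqref{u} into Lemma \ref{Lh}(c). This gives
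\[
e^{-\theta y}h(y)=\frac{G(y)}{1+w(\infty)\int_{-T}^0\omega G},\qquad\text{where}\quad G(y)=1+\int_{-T}^yw(y-v)\omega(v)G(v)\,dv .
\]
The Neumann series of this Volterra equation converges in $\fA_\beta$. By \eqref{norms} and Gronwall's inequality,
\[
\sup_{-T\le y\le0}\Big\|G(y)-\exp\Big(w_0\int_{-T}^y\omega\Big)\Big\|_\beta\longrightarrow0 .
\]
So the denominator differs from the constant $\exp(w_0\int_{-T}^0\omega)$ by an element whose norm tends to zero. It is therefore invertible for large $\beta$, and the claim follows.
\end{proof}

The next lemma is the uniqueness mechanism behind Theorems \ref{T1} and \ref{T3}.

\begin{lemma}\label{LV}
Let both models be truncated at $T$. Let $0\le b<b+\varepsilon\le T$, and suppose that $f=0$ almost everywhere on $(-b,0)$. Then $\|D\|_\infty=O(e^{-b\theta})$. Suppose in addition that
\begin{equation}\label{moment}
\int_{-T}^0\big(P(y)+r_y(\theta)\big)D(y)\,dy=O^*\big(e^{-(b+\varepsilon)\theta}\big),
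\end{equation}
where $|P|$ is bounded above and away from zero, and $\sup_y\|r_y\|_\beta\to0$ as $\beta\to\infty$. Then $f=0$ almost everywhere on $(-b-\varepsilon,0)$.
\end{lemma}

\begin{proof}
By \eqref{DeltaD}, $D=fh+\wt\omega\Delta=fh-KD$, where $KD=\wt\omega\cdot(u*D)$. For fixed $\theta$, the operator $K$ has norm at most $\lambda/q$ on $L^\infty$. So $D=\sum_{n\ge0}(-K)^n(fh)$ for large $q$. Since $h(y)\le e^{\theta y}$, the first claim follows.

Let $f_0=f\one_{(-b-\varepsilon,-b)}$ and $D_0=\sum_{n\geq 0}(-K)^n(f_0h)$. The same estimate gives $\|D-D_0\|_\infty=O(e^{-(b+\varepsilon)\theta})$. Hence \eqref{moment} holds with $D_0$ in place of $D$.

For $y\le0$, $e^{\theta y}$ is the transform of $\delta_{-y}$ and has norm $e^{\beta y}$. By \eqref{norms}, $K$ has norm at most $\lambda/\psi(\beta)$ with respect to $\int\|\cdot\|_\beta\,dy$. Put $N_\beta=\int|f_0(y)|e^{\beta y}dy$. Lemma \ref{Lrep} now yields
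\[
\int_{-T}^0(P+r_y)D_0\,dy=\int_{-b-\varepsilon}^{-b}P(y)g_0(y)f_0(y)e^{\theta y}\,dy+S(\theta),
\]
where $\|S\|_\beta\le o(1)N_\beta$ as $\beta\to\infty$.

By \eqref{supp}, the measure representing this sum vanishes on $[0,b+\varepsilon)$. The measure representing the first term is carried by that interval, and its norm is at least $N_\beta\inf|Pg_0|$. Therefore $N_\beta\inf|Pg_0|\le\|S\|_\beta\le o(1)N_\beta$. For large $\beta$ this forces $N_\beta=0$.
\end{proof}

\subsection{Smooth L\'evy densities}

In this subsection we assume (S). The next proof splits the jumps by size, as is usual for small-time density estimates (compare \cite{Pic}).

\begin{lemma}\label{Lsm}
Let $0<y_*<y^*$ and $\varepsilon=\min(1,y_*/600)$. On $[0,\varepsilon)\times[y_*,y^*]$ the measure $\cU$ has a density $\rho(z,y)$ that is $C^5$ in $y$, with $\partial_y^l\rho$ bounded for $0\le l\le5$.
\end{lemma}

\begin{proof}
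It suffices to treat $\cU^\sharp$. The subordinator has L\'evy density $\Lambda(z,y)=e^{-\theta_0(z+y)}\pi(z+y)$ on $(0,\infty)^2$. Take a smooth non-increasing $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $j\ge0$ let $\Lambda_j(z,y)=\chi(2^jy)\Lambda(z,y)$. Then $\Lambda-\Lambda_j$ has finite mass.

Let $\cU_j$ be the potential measure of the subordinator with L\'evy density $\Lambda_j$, the same drift, and killing rate $\kappa+\iint(\Lambda-\Lambda_j)$. Comparing Laplace transforms shows that
\begin{equation}\label{tele}
\cU^\sharp-\cU_0=\cU^\sharp*\cU_0*(\Lambda-\Lambda_0),\qquad
\cU_j-\cU_{j+1}=\cU_j*\cU_{j+1}*(\Lambda_j-\Lambda_{j+1}).
\end{equation}
In particular $\cU_{j+1}\le\cU_j$. All these measures have mass at most $1/\kappa$.

We claim that
\begin{equation}\label{chernoff}
\iint e^{2^j(y-150z)}\,\cU_j(dz,dy)\le1/\kappa .
\end{equation}
The left side is the reciprocal of the Laplace exponent at $(150\cdot2^j,-2^j)$, provided that this exponent is positive. The drift contributes a nonnegative amount to the exponent. The contribution of the jumps is a mixture, over $\xi=2^j(z+y)$, of the integrals
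\[
I(\xi)=\int_0^\xi\big(1-e^{t-150(\xi-t)}\big)\chi(t)\,dt .
\]
So it is enough to show that $I\ge0$. For $\xi\ge4$ the integrand is nonnegative. For $\xi\le4$, it is at least $1-e^{-\xi/2}\ge\xi/5$ when $t\le\xi/4$. It can be negative only when $\xi-t<\xi/150$, and there it is at least $-e^2\xi$. Hence $I(\xi)\ge\xi^2(1/20-e^2/150)\ge0$, which proves \eqref{chernoff}.

By \eqref{chernoff}, both $\cU_j$ and $\cU_j*\cU_{j+1}$ give mass $O(\exp(-2^jy_*/4))$ to $[0,\varepsilon)\times[y_*/2,\infty)$. The function $\Lambda_j-\Lambda_{j+1}$ is supported in $2^{-j-1}\le y\le2^{1-j}$. By (S), its $y$-derivatives of order at most five are $O(2^{(M+5)j})$ for $z<1$.

It follows that $\cU_j-\cU_{j+1}$ has a density on $[0,\varepsilon)\times[y_*,y^*]$ whose $y$-derivatives of order at most five are $O(2^{(M+5)j}\exp(-2^jy_*/4))$. These bounds are summable, and $\cU_j\to0$ on this set. The first measure in \eqref{tele} has a density of the required kind, because $\Lambda-\Lambda_0$ vanishes for $y\le1$. Summing proves the lemma.
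\end{proof}

\begin{lemma}\label{Lkey}
Let $0<y_0<y_1$. There are $\varepsilon_0>0$ and families $r_y,r_y^*$, $y\in(y_0,y_1)$, with $\|r_y\|_\beta+\|r^*_y\|_\beta\le C/\beta$ and the following property. Uniformly in bounded measurable $G$ vanishing outside $(y_0,y_1)$,
\begin{align*}
\int G(y)u(y)\,dy&=q^{-2}\int G(y)\big(\pi(y)+r_y(\theta)\big)dy+O\big(e^{-\varepsilon_0\theta}\|G\|_\infty\big),\\
\theta^{-1}\int G(y)R(dy)&=q^{-2}\int G(y)\big(\pi(y)+r^*_y(\theta)\big)dy+O\big(e^{-\varepsilon_0\theta}\|G\|_\infty\big).
\end{align*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lsm} with $y_*=y_0/2$ and $y^*=y_1+1$, and call its constant $\varepsilon_0$. Let $k_x(dz)$ be the measure with transform $u(x)$. By \eqref{uU}, for $y_0/2\le x\le y_1$ it has on $[0,\varepsilon_0)$ the density
\begin{equation}\label{k}
k(x,z)=\int_0^z\rho(t,x+z-t)\,dt .
\end{equation}
This density has five bounded $x$-derivatives. Also by \eqref{uU}, for any bounded function $G_1$ on $\R$, the measure $\int G_1(x)k_x\,dx$ has at $z$ the density
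\begin{equation}\label{kG}
\iint\one_{\{z'\le z\}}\,G_1(y'+z'-z)\,\cU(dz',dy').
\end{equation}
The mass $\cU([0,\varepsilon_0)\times[0,\infty))$ is finite, by \eqref{RU}.

The generator of $-X$ is $\mathcal Gg(x)=\langle\Psi,g(x+\cdot)\rangle$, and $q\int gu=g(0)+\int(\mathcal Gg)u$. For $g\in C_c^\infty(y_0,y_1)$, two applications give $q^2\int gu=\int g\pi+\int(\mathcal G^2g)u$. Since $1/q$ is the transform of $W$,
\begin{equation}\label{dyn}
\int g(x)k_x\,dx=W*W*\Big(\delta_0\int g\pi+\int\mathcal G^2g(x)\,k_x\,dx\Big).
\end{equation}

Using smooth cutoffs, write $\Psi=\Psi_0+\nu+\nu_\infty$. Here $\Psi_0$ has order at most two and is supported in $[0,y_0/4]$, $\nu\in C_c^5(0,\infty)$, and $\nu_\infty$ is a finite measure on $[y_1+2,\infty)$. For $z<\varepsilon_0$, formula \eqref{kG} involves $\mathcal G^2g$ only on $[-1,\infty)$, where the terms containing $\nu_\infty$ vanish. Put $V=2\Psi_0*\nu+\nu*\nu\in C_c^3$. On $[0,\varepsilon_0)$, the last integral in \eqref{dyn} then has the density $\int g(y)r(y,z)\,dy$, where
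\[
r(y,z)=\big(\Psi_0*\Psi_0*k(\cdot,z)\big)(y)+\iint\one_{\{z'\le z\}}V(y-y'-z'+z)\,\cU(dz',dy').
\]
Both $r$ and $\partial_yr$ are bounded. As $g$ is arbitrary,
\begin{equation}\label{kfac}
k(y,\cdot)=W*W*\big(\pi(y)\delta_0+r(y,\cdot)\big)\qquad\text{on }[0,\varepsilon_0).
\end{equation}

From \eqref{k} we have $\int_0^z\rho(t,y)\,dt=k(y,z)-\int_0^z\partial_yk(y,t)\,dt$. So $z\mapsto\int_0^z\rho(t,y)\,dt$ also satisfies \eqref{kfac}, with $r$ replaced by the bounded function
\[
r^*(y,z)=r(y,z)-\pi'(y)-\int_0^z\partial_yr(y,t)\,dt .
\]
Let $r_y$ and $r_y^*$ be the transforms of $r(y,\cdot)$ and $r^*(y,\cdot)$, restricted to $[0,\varepsilon_0)$.

In each asserted identity, the two integrals are now transforms of measures that agree on $[0,\varepsilon_0)$. For a fixed large $\beta$, their norms are $O(\|G\|_\infty)$. This gives the error terms.
\end{proof}

\begin{proposition}\label{Pstep}
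Let both models be truncated at $T$, and put $p(z)=\int(\omega h)(z-y)R(dy)$ for $z>0$. For every $x>0$ there is $\varepsilon_0>0$ such that the following holds whenever $0\le b<T$ and $f=0$ almost everywhere on $(-b,0)$.
\begin{itemize}
\item[(a)] $\Delta(z)$ and $p(z)-\wt p(z)$ are $O(e^{-b\theta})$ for every $z>0$.
\item[(b)] If $0<\varepsilon\le\min(\varepsilon_0,T-b)$ and at least one of $\Delta(x)$ and $p(x)-\wt p(x)$ is $O^*(e^{-(b+\varepsilon)\theta})$, then $f=0$ almost everywhere on $(-b-\varepsilon,0)$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\Delta(z)=-\int D(z-y)u(y)\,dy$ and $p(z)-\wt p(z)=\int D(z-y)R(dy)$. Since $\|D\|_\infty=O(e^{-b\theta})$, (a) follows. For (b), use Lemma \ref{Lkey} with $(y_0,y_1)=(x,x+T)$ and $G=D(x-\cdot)$. As $q=O(\theta^2)$, we obtain \eqref{moment} with $P(y)=\pi(x-y)$, and Lemma \ref{LV} applies.
\end{proof}

\section{Proofs of main results}\label{SB}

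\begin{lemma}\label{Lred}
Suppose that $A(x,c;\bq)=\wt A(x,c;\bq)$ on a non-empty open subset of $(0,\infty)^N$. Then for every $i$ the same equality holds for the L\'evy process $X^i$, the models $(d,\omega_i)$ and $(\wt d,\wt\omega_i)$, and all large $q$. The same is true for $v_c(x;\bq)$.
\end{lemma}

\begin{proof}
Both quantities are multivariate Laplace transforms in $\bq$, so they are analytic and the equality extends to $(0,\infty)^N$. Start in state $i$ and let $q_j\to\infty$ for all $j\ne i$. The discount factor tends to zero at all times after the first transition, which occurs at an independent exponential time of rate $-Q_{ii}$. By dominated convergence, $A_{ii}$ and the $i$th entry of $v_c$ tend to the corresponding quantities for $X^i$ with interest rate $q_i-Q_{ii}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{Lred}, let $N=1$. After a translation we may take $x=0$. Assume that $d\le\wt d$. By Lemma \ref{Lh}, $\Delta=0$ on $[0,\infty)$ for all large $q$.

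On the negative half-line $|\Delta(y)|\le e^{\theta y}$ and $|\omega h-\wt\omega\wt h|(y)\le\lambda e^{\theta y}$. So $\hat\Delta$ and $\hat D$ are holomorphic for $\operatorname{Re}s<\theta$ and bounded for $\operatorname{Re}s\le0$. By \eqref{DeltaD},
\begin{equation}\label{mero}
\big(\psi(s)-q\big)\hat\Delta(s)=\hat D(s),\qquad 0<\operatorname{Re}s<\theta .
\end{equation}
If $\Delta=0$ almost everywhere for some $q$, then $D=0$. This gives $d=\wt d$ and $f=0$, and we are done. Otherwise \eqref{mero} shows that $\psi$ extends meromorphically to $\mathbb C$. The identity then holds on all of $\operatorname{Re}s<\theta$, for every large $q$. We distinguish three cases, and show in each that $f=0$ almost everywhere on $(-d,0)$.

\subsubsection*{Case 1: $\psi$ has a pole}

Let $s_0$ be a pole of order $l$. Necessarily $\operatorname{Re}s_0\le0$. For large $q$, the equation $\psi(s)=q$ has a root given by a convergent series
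\[
s(q)=s_0+\sum_{n\ge1}c_nq^{-n/l}.
\]
By \eqref{mero}, $\int e^{-s(q)y}D(dy)=0$.

Fix a finite $T<d$ and let $D^T$ be formed from the two truncations at $T$. For large $q$ we have $|e^{-s(q)y}|\le e^{|y|}$ on $y\le0$. Lemma \ref{Lh} therefore gives
\[
\int_{-T}^0e^{-s(q)y}D^T(y)\,dy=O^*(e^{-T\theta}).
\]

By the Wiener--Hopf factorization, $\psi(\theta)/(\theta-\Phi(0))$ is a Bernstein function. So $q^{-1/l}=\psi(\theta)^{-1/l}$ is a product of two completely monotone functions of $\theta>\Phi(0)$. It is thus the transform of a positive measure, and $\|q^{-1/l}\|_\beta=\psi(\beta)^{-1/l}\to0$. Consequently
\[
e^{-s(q)y}=e^{-s_0y}+r_y(\theta),\qquad \sup_{-T\le y\le0}\|r_y\|_\beta\to0 .
\]
Lemma \ref{LV}, with $b=0$, $\varepsilon=T$ and $P(y)=e^{-s_0y}$, shows that $f=0$ on $(-T,0)$. Let $T\uparrow d$.

\subsubsection*{Case 2: $\psi$ is entire and $\Pi\ne0$}

We first show that $\Pi$ has bounded support. In the left half-plane, $\psi-q$ is holomorphic and is a quotient of two bounded holomorphic functions. Hence $\log^+|\psi-q|$ has a harmonic majorant there \cite[Chapter 2]{Dur}. Harnack's inequality gives $\log^+|\psi(-t)|=O(t)$ as $t\to\infty$.

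The function $\psi''$ is entire and is the Laplace transform of a positive measure. By Landau's theorem \cite[Chapter II, \S5]{Wid}, the L\'evy--Khintchine formula therefore holds for all real $s$. It shows that $\psi(-t)\ge\Pi([L,\infty))e^{tL}-O(t)$ for every $L>1$. So $\ell=\sup\supp\Pi$ lies in $(0,\infty)$.

Let $b\in[0,d]$ be maximal such that $f=0$ almost everywhere on $(-b,0)$, and suppose that $b<d$. Fix a large $q$ and put $z_0=\sup\supp\Delta$. By \eqref{mero}, $(\Psi-q\delta_0)*\Delta=D$. Titchmarsh's convolution theorem \cite[Theorem 4.3.3]{Hor} gives $\sup\supp D=z_0+\ell$. (The theorem extends by truncation to supports bounded above.) On the other hand, $D=\wt\omega\Delta$ on $(-b,\infty)$, so $z_0+\ell\le\max(z_0,-b)$. Thus $z_0\le-b-\ell$.

For almost every $y\in(-\min(b+\ell,d),-b)$, the equation now reads $f(y)h(y)=\Pi*\Delta(y)$. Therefore
\[
|f(y)|\,h(y)\le\Pi\big([y+b+\ell,\infty)\big)\,e^{-\theta(b+\ell)} .
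\]
By Lemma \ref{Lrep} and Lemma \ref{Lh}(b), $e^{-\theta y}h(y)$ has a positive limit as $\theta\to\infty$. Letting $q\to\infty$ along a sequence gives $f(y)=0$. This contradicts the choice of $b$.

\subsubsection*{Case 3: $\Pi=0$}

Now $\sigma>0$. On $(-d,0)$, the function $h_1(y)=e^{\gamma y/\sigma^2}h(y)$ solves
\[
-h_1''+2\sigma^{-2}\omega h_1=-\big(2q\sigma^{-2}+\gamma^2\sigma^{-4}\big)h_1 .
\]
It vanishes at $-d$ if $d<\infty$, and is square integrable at $-\infty$ otherwise. The data give $h_1'(0)/h_1(0)$ for all large $q$, and this is the Weyl function of the potential $2\sigma^{-2}\omega$. By the Borg--Marchenko theorem \cite[Theorem 1.2]{Sim}, two potentials with the same Weyl function agree almost everywhere on the shorter of their two intervals.

\subsubsection*{The level $d$}

Suppose that $d<\wt d$, and let $\tau$ be the first time at which $X<-d$. The models agree before $\tau$, so
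\[
\wt h(0)-h(0)=\E_0\Big[e^{-q\tau-\int_0^\tau\omega(X_t)dt}\,\wt h(X_\tau);\ \tau<\infty\Big].
\]
The event $\{\tau<\infty,\ X_\tau>-\wt d\}$ has positive probability. If $\sigma>0$, this follows from creeping. If $\Pi\ne0$, it follows from the compensation formula, because $X$ killed at $\tau$ has a strictly positive resolvent density on $(-d,\infty)$. So $\wt h(0)>h(0)$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T2}}

(i) After a translation, $x=0$. Here put $h=H(\cdot)H(0)^{-1}$ and $\Delta=h-\wt h$. By \eqref{exit}, $\Delta$ has compact support in $(-\infty,0]$. By \eqref{Heq},
\begin{equation}\label{matD}
\Psi*\Delta-(\diag\bq)\Delta=\omega h-\wt\omega\wt h+\delta_{-d}H(0)^{-1}-\delta_{-\wt d}\wt H(0)^{-1},
\end{equation}
and the right side vanishes on $(0,\infty)$.

Let $\phi\in C_c^\infty(-1,0)$ and let $g$ be a column of $\Delta*\phi$. Then $g\in C_c^\infty((-\infty,0);\R^N)$, and $\Pi*g=\Psi*g=0$ on $(0,\infty)$. By (I), $g=0$. As $\phi$ is arbitrary, $\Delta=0$.

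The right side of \eqref{matD} therefore vanishes. Its atoms give $d=\wt d$. Since $h$ is invertible on $(-d,0)$, also $\omega=\wt\omega$ almost everywhere.

(ii) Let $g\ne0$ violate (I). Choose $d$ with $\supp g\subset(-d,0)$, and let $\omega=\one_{[-d,0)}$. The function $g_1=\Psi*g-qg$ is smooth and supported in $[\min\supp g,0]$. On this interval $H$ is bounded away from zero. For small $t>0$ put
\[
\wt H=H+tg,\qquad \wt\omega=\frac{H+tg_1}{\wt H}\,\one_{(-d,0)} .
\]
Then $\wt\omega$ is bounded and nonnegative, and $\wt H$ satisfies \eqref{Heq} with $\wt\omega$. By uniqueness, $\wt H$ is the scale function of $(d,\wt\omega)$. Since $\wt H=H$ on $[0,\infty)$, the passage transforms agree. Since $\wt H\ne H$, the models do not coincide. \qed

\subsection{Proof of Theorem \ref{T3}}

(i) Lemma \ref{Lh}(b) shows that the estimate is necessary. For the converse, it allows us to replace both models by their truncations at $T$. We have
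\[
\Delta(x)=h(c)\big(A(x,c)-\wt A(x,c)\big)+\wt A(x,c)\Delta(c).
\]
If $f=0$ on $(-b,0)$ with $0\le b<T$, then Proposition \ref{Pstep}(a) gives
\[
\Delta(x)=O^*(e^{-T\theta})+O\big(e^{-(b+c-x)\theta}\big).
\]
By Proposition \ref{Pstep}(b), $f=0$ on $(-b-\varepsilon,0)$ with $\varepsilon=\min(\varepsilon_0,c-x,T-b)$. Starting from $b=0$, finitely many steps reach $T$.

(ii) By Lemma \ref{Lred}, let $N=1$, and assume that $d\le\wt d$. By (i), $f=0$ on $(-d,0)$. Suppose that $d<\wt d$. Since $\pi>0$, with positive probability the surplus first leaves $[-d,c]$ by a jump into $(-\wt d,-d)$. It then returns to $c$ before bankruptcy with positive probability in the second model, and never in the first. Hence $\wt A(x,c)>A(x,c)$, a contradiction. \qed

\subsection{Proof of Corollary \ref{C1}}

Let two processes, each with an Omega model, have the same function $A(x,c;\cdot)$. By Lemma \ref{Lh}(a),
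\[
-\log A(x,c;q)=(c-x)\Phi(q)+O\big(e^{-x\Phi(q)}\big),
\]
and likewise with $\wt\Phi$. Hence $\Phi(q)-\wt\Phi(q)=O(e^{-x\Phi(q)})$, and so $\psi(\theta)-\wt\psi(\theta)=O^*(e^{-x\theta})$.

The function $(\psi-\wt\psi)/\theta^2$ belongs to $\fA_\beta$. By \eqref{supp}, $\Psi=\wt\Psi$ on $(-\infty,x)$. Analyticity gives $\pi=\wt\pi$ on $(0,\infty)$, so $\Psi=\wt\Psi$ and the two processes have the same law. Theorem \ref{T3}(ii) completes the proof. \qed

\end{document}
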